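# Effective Rigidity for Sato-Tate Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a faithful $n$-dimensional representation of a compact Lie group $G$. Larsen characterized the cases in which finitely many moments distinguish the distribution of the trace on $V$ from all other Sato-Tate measures. We prove that in all these cases the moments of order at most $(2n)^{Cn}|\pi_0(G)|^8$ suffice, where $C$ is an absolute constant. This follows from an effective theorem for arbitrary $(G,V)$: any group with the same low moments acquires the same measure when a central torus is adjoined to its identity component.

## 0. Introduction

Let $V$ be a faithful complex representation, of dimension $n\ge1$, of a compact Lie group $G$. The law of ${\rm tr}(g|V)$ for Haar-random $g$ is the **Sato-Tate measure** $\mu_{G,V}$. It carries the same information as the integers
$$F_{G,V}(a,b)=\int_{\mathbb C}z^a\bar z^b\,\mu_{G,V}=\dim(V^{\otimes a}\otimes V^{*\otimes b})^G,$$
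and limits of such measures will be understood moment by moment. Say that $(G,V)$ and $(H,W)$ **agree to order $N$** if $F_{G,V}(a,b)=F_{H,W}(a,b)$ whenever $a+b\le N$. How large must $N$ be before this forces $\mu_{H,W}=\mu_{G,V}$?

Larsen [12, Theorem 3.3] proved that some $N$ works, provided that every group giving rise to the measure $\mu_{G,V}$ has semisimple identity component. He also showed that this proviso is necessary. An, Yu and Yu [1] and Yu [20] treated the analogous problem for the dimension data of [14], and [20, Theorem 1.1] describes convergent sequences of dimension data in general. These proofs rest on finiteness and compactness arguments and give no value for $N$. There are explicit results for special pairs, notably classical groups compared with their own subgroups [8], but I know of no earlier general bound.

We prove that in Larsen's theorem one can take
$$N=(2n)^{Cn}\,|\pi_0(G)|^8,$$
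where $C$ is absolute and effectively computable. Nothing is assumed about $(H,W)$. In particular, when $G$ is connected and semisimple and $V$ is irreducible, the moments of order at most $(2n)^{Cn}$ determine the measure. Cyclic groups show that the exponent $8$ cannot be lowered below $1$.

The main result, Theorem 5.2, has no semisimplicity hypothesis. Let $\delta(G)$ be the number of components of $G$ times the volume of a maximal torus. If $(H,W)$ agrees with $(G,V)$ to order $(2n)^{Cn}\delta(G)^8$, then there is a torus $S$, normalized by $H$ and centralizing $H^\circ$, such that $\mu_{HS,W}=\mu_{G,V}$. The existence of some order with this property can be deduced from [20]; the bound is what is new.

There are two difficulties. The first is to separate two groups for which $\delta$ is bounded. The generating function of the moments is a period, as in [7], and we bound its order of vanishing by Fuchs' relation. Differential equations were used for moment problems in one variable by Batenkov and Binyamini [2], [3]. As they point out, the order and degree of the equation are not enough, and one must also control its exponents.

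The second difficulty is that $\delta(H)$ is not bounded in advance. Here we use congruences. The moments of a group, reduced modulo primes, give the moments of an extension of its component group by its maximal torus, and these control $\delta$. In particular, $\delta(G)$ depends only on $\mu_{G,V}$. So do $\dim V$, $\dim G$ and the rank of $G$; for these three invariants compare the introduction of [13].

The first section collects estimates for abelian subgroups of $U(n)$, and the second constructs the torus $S$. The congruences are in the third section and the zero estimate is in the fourth. The fifth section proves the main theorem, and the sixth applies it to limits of finite groups.

## 1. Some volume estimates

We write $X\ll Y$ if $X\le(2n)^{Cn}Y$ for an absolute, effectively computable $C$, and $X\asymp Y$ if $X\ll Y\ll X$. The letter $K$ denotes a closed subgroup of $U(n)$, with character $\chi$, moments $F_K$ and measure $\mu_K$. Integrals over groups and cosets use Haar measure of mass $1$. Volumes are taken with respect to the Hilbert-Schmidt metric divided by $2\pi$, so that the diagonal torus is the Euclidean $\mathbb R^n/\mathbb Z^n$. A point has volume $1$.

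Choose a maximal torus $T$ of $K^\circ$ and a system of positive roots. Let $K^\flat$ be the subgroup of the normalizer $N_K(T)$ preserving the positive roots. It meets every component of $K$, and $K^\flat\cap K^\circ=T$. We define
$$\delta(K)={\rm vol}(K^\flat)=|\pi_0(K)|\,{\rm vol}(T).$$

Let $B$ be a closed subgroup of $\mathbb R^n/\mathbb Z^n$, with annihilator $L\subset\mathbb Z^n$. Let $1\le\lambda_1\le\dots\le\lambda_n$ be the successive minima of $L$, the last $\dim B$ of them being $\infty$. Put
$$P(x)=\prod_{i=1}^n\min(x,\lambda_i)\quad(x\ge1),$$
and $P(x)=1$ for $0<x<1$. Thus $P(x)\le P(yx)\le y^nP(x)$ for $y\ge1$. By duality and Minkowski's second theorem,
$$1\le{\rm vol}(B)={\rm covol}(L)\le\prod_{\lambda_i<\infty}\lambda_i\ll{\rm vol}(B).\tag{1}$$
Moreover,
$$\#\{v\in L:|v|\le x\}\asymp x^n/P(x)\quad(x\ge1).\tag{2}$$
Indeed, the left side is at most $2^n\prod(1+2x/\lambda_i)$ by [10]. For the lower bound, count the sums $\sum m_iv_i$, where the $v_i$ realize the finite minima and $|m_i|\le x/(n\lambda_i)$.

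The volume of a torus is also the covolume of its cocharacter lattice. The coordinates of a coroot of $K$ are the weights of an $n$-dimensional representation of $SU(2)$, so a coroot has length at most $n^{3/2}$. Therefore
$$\delta(K)\le n^{3n/2}|\pi_0(K)|\quad\text{if $K^\circ$ is semisimple.}\tag{3}$$

**Lemma 1.1:** *There is a closed abelian normal subgroup $A$ of $K$ which centralizes $K^\circ$, contains the connected center of $K^\circ$, and satisfies $[K:AK^\circ]\ll1$.*

*Proof:* Let $Z$ be the centralizer of $K^\circ$ in $K$. Then $Z^\circ$ is the connected center of $K^\circ$, and it is central in $Z$. As $K^\flat$ permutes the weights of $T$ on $\mathbb C^n$, it has a subgroup of index at most $n!$ centralizing $T$. An automorphism of $K^\circ$ which is trivial on $T$ is conjugation by an element of $T$, so this subgroup lies in $TZ$. Hence $[K:ZK^\circ]\le n!$.

Let $m=[Z:Z^\circ]$, and let $E$ be generated by the elements of $Z$ of order dividing $m$. It is normal in $K$. It meets every component of $Z$, because $Z^\circ$ is central and divisible. It is finite, because $[Z,Z]$ is finite by Schur's theorem and the image of $E$ in the compact abelian Lie group $Z/[Z,Z]$ is killed by $m$.

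By Collins' form of Jordan's theorem [5], $E$ has an abelian subgroup of index at most $J=(\max(n,71)+1)!$. By the Chermak-Delgado theorem [11, Theorem 1.41], it then has a characteristic abelian subgroup $E_0$ of index at most $J^2$. Take $A=E_0Z^\circ$. ∎

Collins' bound uses the classification of finite simple groups. Using Schur's classical bound instead gives all our results with $(2n)^{Cn^2}$ in place of $(2n)^{Cn}$.

For each $K$ we fix such an $A$ and put $B=AT$. This is an abelian subgroup of $K^\flat$ of index $\ll1$, which we may take to be diagonal. We write $\lambda_i(K)$ and $P_K$ for the associated minima and function. The number of infinite $\lambda_i(K)$ is the rank of $K$, and (1) gives
$$\delta(K)\asymp\prod_{\lambda_i(K)<\infty}\lambda_i(K).\tag{4}$$

**Proposition 1.2:** *For each integer $k\ge1$ there is a polynomial $q_k$ in $\chi,\bar\chi$, of degree at most $(n+1)k$ and depending only on $n$ and $k$, such that for every $K$,*
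$$\int_{K^\flat}q_k\asymp 1/P_K(k).$$

*Proof:* Write $P=P_K$, and put $\Delta(g)=\|g-1\|/(2\sqrt n)\in[0,1]$, using the Hilbert-Schmidt norm. Then
$$\Delta^2=\frac{2n-\chi-\bar\chi}{4n},\qquad\Delta(g^{-1}h)\le\Delta(g)+\Delta(h).$$
For a closed subgroup $M\subset U(n)$, let $m_M(\epsilon)$ be the Haar measure of $\{g\in M:\Delta(g)\le\epsilon\}$. We first show that
$$m_{K^\flat}(1/x)\asymp1/P(x)\quad(x>0).\tag{5}$$

Represent elements of $B$ by $\theta\in[-\frac12,\frac12]^n$, and let $b(k)$ be the measure in $B$ of the box $\|\theta\|_\infty\le1/(2k)$. The Fejér kernel
$$\prod_i\sum_{|m|<k}(1-|m|/k)\,e^{2\pi\sqrt{-1}\,m\theta_i}$$
is non-negative, and is at least $(4k/\pi^2)^n$ on the box. The function $\prod_i\max(0,1-2k|\theta_i|)$ is at most the indicator function of the box. Its Fourier coefficients are non-negative, and are at least $(2/(\pi^2k))^n$ on $[-k,k]^n$. Integrating both functions over $B$ gives
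$$(4k/\pi^2)^n\,b(k)\le\#(L\cap[-k,k]^n)\le(\pi^2k/2)^n\,b(k).$$
By (2), $b(k)\asymp1/P(k)$. Since $2\|\theta\|_\infty/\sqrt n\le\Delta(\theta)\le\pi\|\theta\|_\infty$, it follows that $m_B(1/x)\asymp1/P(x)$. Decomposing $K^\flat$ into cosets of $B$, we find
$$m_B(\epsilon)/[K^\flat:B]\le m_{K^\flat}(\epsilon)\le m_B(2\epsilon),$$
which proves (5).

Now write $\Delta=\sin\psi$ with $0\le\psi\le\pi/2$, and set
$$q_k=\Bigl(\frac{\sin k\psi}{k\sin\psi}\Bigr)^{2n+2}.$$
This is a polynomial of degree $(n+1)(k-1)$ in $\Delta^2$. It satisfies $0\le q_k\le\min(1,(k\Delta)^{-2n-2})$, and $q_k\ge(2/\pi)^{2n+2}$ where $\Delta\le1/k$. The lower bound follows at once from (5). For the upper bound,
$$\int_{K^\flat}q_k\le m_{K^\flat}(1/k)+\sum_{i\ge0}2^{-(2n+2)i}\,m_{K^\flat}(2^{i+1}/k)\ll\frac1{P(k)},$$
since $P(k)\le2^{(i+1)n}P(k/2^{i+1})$. ∎

## 2. Replacing torsion subgroups by tori

We call a closed subgroup $K'\subset U(n)$ a **toral enlargement** of $K$ if $K'=KS$, where $S$ is the connected center of $K'^\circ$. Then $K'^\circ=K^\circ S$, so $K^\circ$ and $K'^\circ$ have the same derived group. Also $S$ contains the connected center of $K^\circ$, which shows that the relation is transitive. The following is a quantitative version of a step in the proof of [20, Theorem 1.1].

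**Proposition 2.1:** *There exists $\ell_0\ll1$, depending only on $n$, such that for every $\ell\ge\ell_0$, $K$ has a toral enlargement $K'$ which agrees with $K$ to order $\ell$ and satisfies*
$$\delta(K')\ll\prod_{\lambda_i(K)\le\ell}\lambda_i(K).$$

*Proof:* Let $Q$ be the torus of unitary matrices acting by a scalar on each weight space of $A$. It is diagonal, contains $A$, is normalized by $K$, and centralizes $K^\circ$. Let $T_0\subset T$ be the subtorus generated by the coroots, so that $B\subset T_0Q$. The Lie algebra of $T_0Q$ is spanned by coroots and by vectors with entries $0$ and $1$. Hence ${\rm vol}(T_0Q)\le n^{3n/2}$. By (1), the annihilator of $T_0Q$ is spanned over $\mathbb Q$ by its vectors of length at most some $\ell_0\ll1$.

Let $L'$ be generated by the vectors of $L$ of length at most $\ell$. Let $B'\supset B$ be its annihilator, and put $T'=B'^\circ$. As $\ell\ge\ell_0$, we have $T_0\subset T\subset T'\subset T_0Q$. Thus $T'=T_0S$ with $S=(T'\cap Q)^\circ$.

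An element of $N_K(T)$ normalizes $B$. It is therefore the product of a permutation matrix and a matrix preserving each weight space of $B$. The second factor centralizes $T_0Q$, so the permutation preserves $B$, and hence $L$, $L'$ and $T'$. It follows that $N_K(T)$ normalizes $S$. Since $K=K^\circ N_K(T)$ and $K^\circ$ centralizes $S$, the group $K'=KS$ is a toral enlargement of $K$, with maximal torus $TS=T'$.

The map $\pi_0(K)\to\pi_0(K')$ is surjective, and the image of $A$ has order at most $[A:A\cap T']\le|\pi_0(B')|$. Consequently
$$\delta(K')\le[K:AK^\circ]\,{\rm vol}(B')\ll{\rm covol}(L')\le\prod_{\lambda_i(K)\le\ell}\lambda_i(K).$$

Finally, let $V=\mathbb C^n$ and $a+b\le\ell$. The weights of the diagonal torus on $V^{\otimes a}\otimes V^{*\otimes b}$ have length at most $\ell$. A $K$-invariant vector is $B$-invariant, so it involves only weights in $L$, and these lie in $L'$. It is therefore fixed by $S$. ∎

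## 3. Congruences between moments

For $g\in K^\flat$, let $T_g$ be the identity component of the centralizer of $g$ in $T$. We need the following form of Weyl's integration formula for disconnected groups (compare [18]).

**Lemma 3.1:** *We have ${\rm vol}(T_g)\ll{\rm vol}(T)$. There is a function $j_g$ on $T_g$ such that for every continuous class function $\phi$ on $K$,*
$$\int_{gK^\circ}\phi=\int_{T_g}\phi(gt)j_g(t)\,dt,\qquad\int_{gT}\phi=\int_{T_g}\phi(gt)\,dt.$$
*It is a linear combination of characters, each of which is the restriction of a sum of at most $n^2$ roots.*

*Proof:* The element $g$ acts on $T$ by a permutation of coordinates. The annihilator of $T_g$ is thus obtained from that of $T$ by adjoining at most $n$ vectors of length $\sqrt2$ and saturating. This gives ${\rm vol}(T_g)\le2^{n/2}{\rm vol}(T)$.

The Lie algebra $\mathfrak t_g$ contains the sum of the positive coroots, which is regular. Hence the subspace of $\mathfrak k$ fixed by both $g$ and $T_g$ is $\mathfrak t_g$. Diagonalizing $g$ and $T_g$ simultaneously, we get
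$$j(t):=\det(1-{\rm Ad}(gt)\mid\mathfrak k/\mathfrak t_g)=\prod_i(1-\zeta_i\beta_i(t)),$$
where each $\beta_i$ is trivial or the restriction of a root, and no factor vanishes identically. Also $j\ge0$, since ${\rm Ad}(gt)$ is orthogonal.

The conjugation map $K^\circ/T_g\times gT_g\to gK^\circ$ is a map between closed connected orientable manifolds of equal dimension. Its Jacobian is $j$, up to a constant sign. By the degree formula, $\int_{T_g}\phi(gt)j(t)\,dt=c\int_{gK^\circ}\phi$ with $c$ independent of $\phi$. Taking $\phi=1$ shows that $c>0$, and we put $j_g=j/c$. The second formula is the first one for $K^\flat$, which has no roots. ∎

The next result combines the usual congruence for $p$th tensor powers with a phenomenon found by Rains [16]: high powers of a random element do not see the Weyl density.

**Proposition 3.2:** *If $p>3n^3$ is a prime not dividing $|\pi_0(K)|$, then for all $a,b\ge0$,*
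$$F_K(pa,pb)\equiv F_{K^\flat}(a,b)\pmod p.$$

*Proof:* Let $g\in K^\flat$. The space $\mathfrak t_g$ is spanned by central vectors and by the sums of the $g$-orbits of simple coroots. These sums are cocharacters of $T_g$. A non-trivial character occurring in $j_g$ pairs non-trivially with one of them, and the pairing has absolute value at most $3\cdot n^2\cdot n<p$. Such a character is therefore not divisible by $p$.

Let $\phi$ be the character of $U=V^{\otimes a}\otimes V^{*\otimes b}$, where $V=\mathbb C^n$. The function $t\mapsto\phi(g^pt^p)$ involves only characters divisible by $p$, and $j_g$ has constant term $1$. Hence
$$\int_{gK^\circ}\phi(x^p)\,dx=\int_{T_g}\phi(g^pt^p)\,dt=\int_{T_g}\phi(g^pt)\,dt.$$
Now $g$ and $g^p$ generate the same subgroup of $K^\flat/T$, so $T_{g^p}=T_g$, and the last integral is $\int_{g^pT}\phi$. As the $p$th power map permutes $\pi_0(K)$, averaging over components gives
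$$\int_K\phi(x^p)\,dx=F_{K^\flat}(a,b).$$

The left side is the trace of the cyclic shift on $(U^{\otimes p})^K$. It is thus a sum of $F_K(pa,pb)$ roots of unity of order dividing $p$, each congruent to $1$ modulo $1-\zeta_p$. Two integers congruent modulo $1-\zeta_p$ are congruent modulo $p$. ∎

**Corollary 3.3:** *The measure $\mu_K$ determines $n$, $\mu_{K^\flat}$, $\delta(K)$, and the dimension and rank of $K$.*

*Proof:* The largest real part of a point in the support is $n$. Proposition 3.2, applied to all large $p$, determines $\mu_{K^\flat}$. For any closed subgroup $M\subset U(n)$, the measure $\mu_M$ determines the function $m_M$ used in the proof of Proposition 1.2. If $d=\dim M$ and $c_d$ is the volume of the unit $d$-ball, then
$$m_M(\epsilon)\sim c_d(\sqrt n\,\epsilon/\pi)^d/{\rm vol}(M)\quad(\epsilon\to0).$$
Apply this to $K$ and to $K^\flat$. ∎

**Corollary 3.4:** *There is an absolute constant $C_1$ with the following property. Suppose $K_1,K_2\subset U(n)$ agree to order $N$, and let $c=|\pi_0(K_1)|\,|\pi_0(K_2)|$. If $k\ge1$ and*
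$$N/k\ge C_1(n^3+k\log n+\log c),$$
*then $K_1^\flat$ and $K_2^\flat$ agree to order $k$.*

*Proof:* For $a+b\le k$, the integer $F_{K_1^\flat}(a,b)-F_{K_2^\flat}(a,b)$ has absolute value at most $n^k$. It is divisible by every prime in $(3n^3,N/k]$ which does not divide $c$. By Chebyshev's estimates, for suitable $C_1$ the product of all primes in this interval exceeds $cn^k$. The integer is therefore zero. ∎

## 4. A zero estimate

Let $0\le r\le n$, let $d_1,\dots,d_r$ be positive integers, and put $v=d_1\cdots d_r$. Let $f$ and $j$ be complex Laurent polynomials in $x_1,\dots,x_r$, in which the exponents of $x_i$ have absolute value at most $d_i$ and $2n^2d_i$ respectively. No non-degeneracy is assumed. For large $|t|$, define
$$y(t)=\int_{|x_1|=\dots=|x_r|=1}\Phi(t,x)\,dx_1\cdots dx_r,\qquad\Phi=\frac{j(x)}{x_1\cdots x_r\,(t-f(x))}.\tag{6}$$
The first lemma is Lipshitz's counting argument [15], with the degrees recorded.

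**Lemma 4.1:** *The function $y$ is annihilated by a non-zero linear differential operator with polynomial coefficients, whose order and degree are $\ll v$.*

*Proof:* Consider the $k^{r+2}$ functions $t^a\partial_t^b\partial_x^\alpha\Phi$ with $0\le a,b,\alpha_i<k$. Write them over the common denominator $(t-f)^{(r+1)k+1}$. The numerators have degree less than $(r+2)k$ in $t$. Their exponents in $x_i$ have absolute value at most
$$2n^2d_i+k+(r+1)kd_i\le5n^2kd_i.$$
They therefore lie in a space of dimension at most $(r+2)(11n^2)^rv\,k^{r+1}$. For $k=(r+2)(11n^2)^rv+1$ we obtain a relation
$$\sum_\beta\partial_x^\beta L_\beta(t,\partial_t)\Phi=0,$$
where the $L_\beta$ have order and degree less than $k$ and are not all zero.

Choose $\alpha$ with $L_\alpha\ne0$ and $|\alpha|$ minimal. Multiply the relation by $x^\alpha$ and integrate by parts over the torus. Every other $\beta$ with $L_\beta\neq0$ has $\partial_x^\beta x^\alpha=0$, so $L_\alpha y=0$. ∎

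Thus $y$ continues to a multivalued function outside a set of $\ll v$ points. For $c\in\mathbb P^1(\mathbb C)$, let $s$ be the local coordinate $t-c$, or $1/t$ if $c=\infty$. We say that a multivalued function has **order at least $-\kappa$** at $c$ if each of its branches there is a finite sum of terms $s^\alpha(\log s)^mh(s)$, with $h$ holomorphic at $0$ and ${\rm Re}\,\alpha\ge-\kappa$.

**Lemma 4.2:** *There exists $\kappa\ll v^2$ such that $y$ has order at least $-\kappa$ at every point of $\mathbb P^1(\mathbb C)$.*

*Proof:* We may assume $r\ge1$. Outside a finite set of values of $t$, the varieties
$$X_t=\{x\in(\mathbb C^\times)^r:f(x)\ne t\}$$
form a locally trivial fibration [17, Corollaire 5.1]. Every branch of $y$ is the integral of $\Phi\,dx$ over a locally constant class in $H_r(X_t)$. By the regularity of the Gauss-Manin connection [6, II.7.9], each branch near $c$ has an expansion of the required shape, for some exponents $\alpha$.

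It is enough to show that each branch is $O(s^{-\kappa})$ as $s\to0$ through positive reals. Indeed, the dominant terms of a non-zero expansion have the form $s^\beta(\log s)^m$, with $\beta$ real, times a non-zero trigonometric sum in $\log s$, and such a sum does not tend to $0$. In the rest of this proof, the constants in $O(\cdot)$ may depend on all the data.

Write $t=c_0+\sigma$ with $\sigma$ real, where $(c_0,\sigma)=(c,s)$ if $c$ is finite and $(c_0,\sigma)=(0,1/s)$ otherwise. Consider the proper function
$$\rho_t(x)=\sum_i\bigl(|x_i|^{2d_i}+|x_i|^{-2d_i}\bigr)+|t-f(x)|^{-2}$$
on $X_t$. We claim that its critical values are $O(s^{-q})$ for an integer $q\ll v^2$.

To see this, replace $\bar x$ by an independent variable $x'$, and let $\bar f$ be $f$ with conjugated coefficients. Embed $(\mathbb C^\times)^{2r}$ as a closed subvariety $Y$ of affine space by the monomials $x^\alpha x'^\beta$ with $|\alpha_i|,|\beta_i|\le d_i$. Its degree is the normalized volume of this box, namely $(2r)!\,4^rv^2$. In $Y\times\mathbb C^4$, with additional coordinates $\sigma,u,u',\rho$, impose the equations
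$$u(c_0+\sigma-f(x))=1,\qquad u'(\bar c_0+\sigma-\bar f(x'))=1,$$
$$\rho=\sum_i\bigl((x_ix_i')^{d_i}+(x_ix_i')^{-d_i}\bigr)+uu',$$
$$d_i\bigl((x_ix_i')^{d_i}-(x_ix_i')^{-d_i}\bigr)+u^2u'\,x_i\frac{\partial f}{\partial x_i}=0\quad(1\le i\le r),$$
together with the $r$ equations obtained from the last line by exchanging $(x,u,f)$ and $(x',u',\bar f)$.

These $2r+3$ equations have degree at most $4$ in the affine coordinates. By Bézout's inequality [9], the degrees of the components of their solution set have sum $\ll v^2$. For each fixed $\sigma\in\mathbb C$, the values of $\rho$ which occur are the critical values of a regular function on a smooth variety, so they are finite in number. The projection of the solution set to the $(\sigma,\rho)$-plane thus has dimension at most $1$. Linear projections do not increase degree [9], so a non-zero polynomial of degree $q\ll v^2$ vanishes on this projection. Its roots in $\rho$ are $O(s^{-q})$ as $s\to0$. Setting $x'=\bar x$ proves the claim.

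Put $M=s^{-q-1}$. For small $s$, $\rho_t$ has no critical value $\ge M$, so $X_t$ deformation retracts onto the compact set $Y_s=\{\rho_t\le M\}$. By Hardt's theorem [4, Theorem 9.3.2], the family $Y_s$ is semialgebraically trivial over some interval $(0,\epsilon)$. Triangulate one fiber semialgebraically and transport a simplicial cycle by this trivialization. We obtain cycles $\gamma_s\subset Y_s$ representing the given locally constant class. Each is the same integral combination of $r$-simplices which vary in semialgebraic families.

On $Y_s$ we have $|x_i|^{\pm d_i}\le M^{1/2}$ and $|t-f|^{-1}\le M^{1/2}$. Hence $\Phi=O(M^{n^2r+(r+1)/2})$ there, and $\gamma_s$ lies in a ball of radius $O(M^{1/2})$. By the Cauchy-Crofton formula, an $r$-dimensional member of a fixed semialgebraic family has volume $O(R^r)$ in a ball of radius $R$ [19, Chapter 5]. So $\gamma_s$ has volume $O(M^{r/2})$, and
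$$\int_{\gamma_s}\Phi\,dx=O(M^{3n^3}).$$
We can take $\kappa=3n^3(q+1)$. ∎

**Proposition 4.3:** *For every $\delta\ge1$ there exists $N_0\ll\delta^4$ with the following property. If $K_1,K_2\subset U(n)$ satisfy $\delta(K_1),\delta(K_2)\le\delta$ and agree to order $N_0$, then $\mu_{K_1}=\mu_{K_2}$.*

*Proof:* Fix $w\in\mathbb C$. For $K=K_1,K_2$ and large $|t|$, put
$$y_K(t)=\int_K\frac1{t-\chi-w\bar\chi}=\sum_{a,b\ge0}\binom{a+b}{a}w^bF_K(a,b)\,t^{-a-b-1}.$$

Apply Lemma 3.1 to a component $gK^\circ$. By Minkowski's second theorem, $\mathfrak t_g$ has a basis of cocharacters $e_1,\dots,e_r$ with $\prod|e_i|\ll{\rm vol}(T)$. Pull back by the resulting isogeny $U(1)^r\to T_g$, and put $d_i=\|e_i\|_\infty$. The weights of $\mathbb C^n$ become monomials whose $i$th exponent has absolute value at most $d_i$, and roots are differences of weights. The contribution of this component is therefore of the form (6), with $v\ll{\rm vol}(T)$.

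Thus $y=y_{K_1}-y_{K_2}$ is a sum of functions (6) for which the numbers $v$ add up to $\ll\delta$. By Lemmas 4.1 and 4.2:

- $y$ continues analytically outside a set of $h\ll\delta$ points of $\mathbb C$;
- its branches span a space of dimension $R\ll\delta$;
- it has order at least $-\kappa$ everywhere, with $\kappa\ll\delta^2$.

Suppose $y\ne0$, and let $m$ be the order of vanishing of the original branch at $\infty$. Extend this branch to a basis of the span of all branches, and let $\mathcal W\ne0$ be the Wronskian with respect to $t$. Monodromy multiplies $\mathcal W$ by constants, so near each $c\in\mathbb P^1(\mathbb C)$ it is $s^{\alpha_c}$ times a holomorphic unit. The residue theorem for $d\mathcal W/\mathcal W$ gives $\sum_c\alpha_c=0$.

At the $h$ exceptional points ${\rm Re}\,\alpha_c\ge-R(\kappa+R)$, and at the other finite points $\alpha_c\ge0$. At $\infty$, differentiation in $t$ does not lower orders, so ${\rm Re}\,\alpha_\infty\ge m-R\kappa$. It follows that
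$$m\le(h+1)R(\kappa+R)\ll\delta^4.$$
This bound does not depend on $w$. If $N_0$ exceeds it, then $y=0$ for every $w$, and so $F_{K_1}=F_{K_2}$. ∎

## 5. Effective isolation

An invariant Hermitian form on $V$ identifies $G$ with a subgroup of $U(n)$, so that $\delta(G)$ is defined. We start by making [12, Proposition 3.2] explicit.

**Lemma 5.1:** *If $\dim V=n$ and $(H,W)$ agrees with $(G,V)$ to order $32n^6$, then $\dim W=n$.*

*Proof:* By Schur-Weyl duality, $F_{U(m)}(a,a)=\sum f_\lambda^2$, where $f_\lambda$ runs over the degrees of the irreducible representations of $S_a$ with at most $m$ rows. This is non-decreasing in $m$. If $V_\lambda$ are the corresponding representations of $U(m)$, then
$$\sum f_\lambda\dim V_\lambda=m^a,\qquad\sum(\dim V_\lambda)^2=\dim{\rm Sym}^a(\mathbb C^{m^2})\le(a+1)^{m^2}.$$
By Cauchy-Schwarz, $F_{U(m)}(a,a)\ge m^{2a}(a+1)^{-m^2}$.

Suppose the two dimensions differ, and let $k\le n$ be the smaller. For $a=16n^6$, the common value of $F(a,a)$ is at most $k^{2a}$ and at least $F_{U(k+1)}(a,a)$. Hence
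$$a/n<2a\log(1+1/k)\le(k+1)^2\log(a+1)\le4n^2\sqrt a=a/n,$$
a contradiction. ∎

**Theorem 5.2:** *There is an absolute, effectively computable constant $C$ with the following property. Let $G$ and $H$ be compact Lie groups with faithful unitary representations $V$ and $W$, and let $n=\dim V$. If $(H,W)$ agrees with $(G,V)$ to order*
$$(2n)^{Cn}\,\delta(G)^8,$$
*then $\dim W=n$, and $H$ has a toral enlargement $H'\subset U(W)$ with $\mu_{H',W}=\mu_{G,V}$.*

*Proof:* By Lemma 5.1 we may regard $G$ and $H$ as subgroups of $U(n)$. Let $\delta=\delta(G)$, and let $r$ be the rank of $G$. Choose an integer $\Lambda\ll1$ which is at least $\ell_0$ and at least the implied constants in (4) and in Propositions 1.2, 2.1 and 4.3. Put
$$\ell=\lceil\Lambda^{17}\delta^4\rceil,\qquad\ell'=2\Lambda^6\ell,\qquad k=(n+1)\ell',\qquad N=C_2n^3k^2,$$
where $C_2\ge1$ is an absolute constant with $C_2\ge C_1(9+\log C_2)$. Then $N\ll\delta^8$, so for suitable $C$ the groups agree to order $N$.

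Apply Proposition 2.1 to $H$ with threshold $N$. The resulting group still agrees with $G$ to order $N$, and it has at most $\Lambda N^n$ components. As toral enlargement is transitive, we may replace $H$ by this group. Then $c=|\pi_0(G)|\,|\pi_0(H)|\le\delta\Lambda N^n$. Since $k\ge\max(n,\delta,\Lambda)$,
$$n^3+k\log n+\log c\le(9+\log C_2)\,n^3k.$$
By Corollary 3.4, $G^\flat$ and $H^\flat$ agree to order $k$. Proposition 1.2 now gives
$$\Lambda^{-2}P_G(x)\le P_H(x)\le\Lambda^2P_G(x)\qquad(x=\ell,\ell').$$

By (4), the product of the finite $\lambda_i(G)$ lies between $\Lambda^{-1}\delta$ and $\Lambda\delta$. In particular each of them is at most $\ell$. Exactly $r$ of the $\lambda_i(G)$ are infinite, so
$$\Lambda^{-3}\delta x^r\le P_H(x)\le\Lambda^3\delta x^r\qquad(x=\ell,\ell').\tag{7}$$

Let $r'$ be the number of indices with $\lambda_i(H)>\ell$. From the definition, $P_H(\ell')\le(\ell'/\ell)^{r'}P_H(\ell)$. Together with (7), this gives
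$$(\ell'/\ell)^{r-r'}\le\Lambda^6<\ell'/\ell.$$
Hence $r'\ge r$, and
$$\prod_{\lambda_i(H)\le\ell}\lambda_i(H)=\ell^{-r'}P_H(\ell)\le\Lambda^3\delta.$$

Apply Proposition 2.1 again, this time with threshold $\ell$. We obtain a toral enlargement $H'$ with $\delta(H')\le\Lambda^4\delta$, which agrees with $G$ to order $\ell\ge\Lambda(\Lambda^4\delta)^4$. By Proposition 4.3, $\mu_{H'}=\mu_G$. ∎

**Corollary 5.3:** *Under the hypotheses of Theorem 5.2, $H^\circ$ and $G^\circ$ have the same number of roots, and $\dim H\le\dim G$. Equality of dimensions holds if and only if $\mu_{H,W}=\mu_{G,V}$.*

*Proof:* By Corollary 3.3, $H'$ and $G$ have the same dimension and rank, hence the same number of roots. The groups $H^\circ$ and $H'^\circ$ have the same derived group. If $\dim H=\dim H'$, then $H$ contains the connected center of $H'^\circ$, so $H=H'$. The converse is part of Corollary 3.3. ∎

We next obtain the effective form of [12, Theorem 3.3].

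**Corollary 5.4:** *Suppose that every compact Lie group having a faithful representation with measure $\mu_{G,V}$ has semisimple identity component. If $(H,W)$ agrees with $(G,V)$ to order*
$$(2n)^{(C+12)n}\,|\pi_0(G)|^8,$$
*then $\mu_{H,W}=\mu_{G,V}$.*

*Proof:* By (3), Theorem 5.2 applies. The connected center of $H'^\circ$ is trivial by hypothesis, so $H'=H$. ∎

The hypothesis does not follow from the semisimplicity of $G^\circ$ alone: by [1], the subgroups $Sp(m)\times SO(2m+2)$ and $U(2m+1)$ of $SU(4m+2)$ have the same measure. Here are two cases in which it holds. The first is a slight extension of [12, Corollary 3.4], by the same argument.

**Corollary 5.5:** *The conclusion of Corollary 5.4 holds if either*

(a) *$G^\circ$ is semisimple and acts irreducibly on $V$; or*

(b) *$G^\circ$ is simple of exceptional type, or of type $B_r$, $C_r$ or $D_r$ with $r\ge16$, and $V$ is any faithful representation.*

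*Proof:* Let $\mu_{K,U}=\mu_{G,V}$. We must show that $K^\circ$ is semisimple.

In case (a), the mean of $|\chi_V|^2$ on a component $gG^\circ$ is the trace of $g$ on ${\rm End}_{G^\circ}(V)$, which is $1$. So $\chi_V$ is a non-zero real-analytic function on each component, and $\mu_{G,V}(\{0\})=0$. As $F_{K,U}(1,1)=1$, the representation $U$ is irreducible, and $K$ permutes its $K^\circ$-isotypic parts transitively. If there were more than one, some component of $K$ would fix none of them, producing an atom at $0$. Hence the connected center of $K^\circ$ acts by scalars. If it were non-trivial, $F_{K,U}(a,0)$ would vanish for all $a>0$. But $\det V$ has some finite order $m$, and so $F_{G,V}(nm,0)>0$.

In case (b), $K$ and $G$ have the same rank and number of roots, by Corollary 3.3. It suffices to check that every root system of smaller rank has fewer roots. A root system of rank at most $s$ has at most $sh_s$ roots, where $h_s$ is the largest Coxeter number in rank at most $s$. For $s=1,3,5,6,7$ this gives $2,18,60,72,126$, whereas $G_2,F_4,E_6,E_7,E_8$ have $12,48,72,126,240$ roots. For $s=r-1\ge15$ it gives $2(r-1)^2$, whereas $B_r,C_r,D_r$ have at least $2r(r-1)$ roots. ∎

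Both parameters in Corollary 5.4 are needed. The cyclic subgroups of $U(1)$ of orders $m$ and $m+1$ agree to order $m-1$, and the natural representations of $SU(n)$ and $SU(n+1)$ agree to order $n-1$. I do not know the best exponent of $|\pi_0(G)|$, or whether the dependence on $n$ can be made polynomial.

## 6. Approximation by finite groups

By [12, Theorem 4.2], a Sato-Tate measure which is a limit of measures of finite groups comes from some group whose identity component is a torus. The closing remark of [12] leaves open whether every group with that measure has this property. It does, and an explicit number of moments decides the matter.

**Theorem 6.1:** *The following conditions on $(G,V)$ are equivalent:*

(i) *$G^\circ$ is a torus;*

(ii) *$\mu_{G,V}$ is a limit of Sato-Tate measures of finite groups;*

(iii) *some faithful representation of a finite group agrees with $(G,V)$ to order $(2n)^{Cn}\delta(G)^8$.*

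*Proof:* Assume (i). If $G$ is finite, (ii) is trivial. Otherwise, the subgroups constructed in [12, Lemma 2.1] are finite, and their measures converge to $\mu_{G,V}$ by [12, Proposition 2.2]. Condition (ii) implies (iii) because moments are integers. If (iii) holds, then $G^\circ$ has no roots, by Corollary 5.3. ∎

## References

[1] J. An, J.-K. Yu, J. Yu: On the dimension datum of a subgroup and its application to isospectral manifolds, *J. Differential Geom.* **94** (2013), 59–85.

[2] D. Batenkov, G. Binyamini: Moment vanishing of piecewise solutions of linear ODEs, arXiv:1302.0991.

[3] D. Batenkov, G. Binyamini: Uniform upper bounds for the cyclicity of the zero solution of the Abel differential equation, arXiv:1504.02208.

[4] J. Bochnak, M. Coste, M.-F. Roy: *Real Algebraic Geometry*, Springer, Berlin, 1998.

[5] M. J. Collins: On Jordan's theorem for complex linear groups, *J. Group Theory* **10** (2007), 411–423.

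[6] P. Deligne: *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, Berlin, 1970.

[7] J. J. Duistermaat, W. van der Kallen: Constant terms in powers of a Laurent polynomial, *Indag. Math.* **9** (1998), 221–231.

[8] R. M. Guralnick, P. H. Tiep: Decompositions of small tensor powers and Larsen's conjecture, *Represent. Theory* **9** (2005), 138–208.

[9] J. Heintz: Definability and fast quantifier elimination in algebraically closed fields, *Theoret. Comput. Sci.* **24** (1983), 239–277.

[10] M. Henk: Successive minima and lattice points, *Rend. Circ. Mat. Palermo (2) Suppl.* **70** (2002), 377–384.

[11] I. M. Isaacs: *Finite Group Theory*, Amer. Math. Soc., Providence, 2008.

[12] M. Larsen: Rigidity in the invariant theory of compact groups, arXiv:math/0212193.

[13] M. Larsen: Can one hear the shape of a random walk?, arXiv:2412.19762.

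[14] M. Larsen, R. Pink: Determining representations from invariant dimensions, *Invent. Math.* **102** (1990), 377–398.

[15] L. Lipshitz: The diagonal of a $D$-finite power series is $D$-finite, *J. Algebra* **113** (1988), 373–378.

[16] E. M. Rains: High powers of random elements of compact Lie groups, *Probab. Theory Related Fields* **107** (1997), 219–241.

[17] J.-L. Verdier: Stratifications de Whitney et théorème de Bertini-Sard, *Invent. Math.* **36** (1976), 295–312.

[18] R. Wendt: Weyl's character formula for non-connected Lie groups and orbital theory for twisted affine Lie algebras, *J. Funct. Anal.* **180** (2001), 31–65.

[19] Y. Yomdin, G. Comte: *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, Berlin, 2004.

[20] J. Yu: A rigidity result for dimension data, arXiv:1303.0812.
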